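\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\textbf{On the Lax non-integrability of the 3D generalized Hunter--Saxton equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morozov's 3D generalized Hunter--Saxton equation is proved to have no true Lax pair. The equation is transformed into the potential form of the two-dimensional Ricci flow, and this one transformation is shown to trivialize all of its Lax representations, linear or nonlinear, of any order and with any number of components. The proof gives a non-integrability criterion for second-order evolution equations in two space dimensions.
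\end{abstract}

\section{Introduction} \label{s1}

The subject of this paper is the 3D generalized Hunter--Saxton equation
\begin{equation}
u_{xt} = u u_{xx} - u_x^2 + u_y \label{e1}
\end{equation}
of Morozov \cite{M}, with the sign of $u_y$ as corrected in \cite{S}. Morozov obtained it as the compatibility condition of the linear system
\begin{equation}
r_t = u r_x , \qquad r_y = u_x r_x \label{e2}
\end{equation}
and regarded it as integrable. Sakovich \cite{S} transformed \eqref{e1} into
\begin{equation}
w_{zt} = w_z w_y , \label{e3}
\end{equation}
observed that \eqref{e2} becomes trivial in the new variables, and showed that \eqref{e3} fails the Painlev\'{e} test. He concluded that \eqref{e1} is probably non-integrable. These facts leave the question open, because an equation can have fake Lax pairs alongside true ones \cite{CN}, and because the outcome of the Painlev\'{e} test depends on the choice of variables.

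We prove that one more step of the transformation trivializes \emph{every} Lax representation of \eqref{e1}. By a Lax representation we mean any compatible auxiliary system whose general solution involves arbitrary functions of at most one variable, as is the case for the usual Lax pairs in three dimensions. We call it trivial if every variation of the solution of the equation is absorbed by a local infinitesimal change of the auxiliary unknowns. For a linear pair this says that all deformations are isospectral. The precise definitions are given below.

General obstructions to Lax pairs are known in other settings. Marvan's non-existence theorem \cite{Ma} concerns matrix zero-curvature representations of multidimensional equations. It does not reach operator pairs such as that of the Kadomtsev--Petviashvili (KP) equation. The necessary conditions of Igonin and Manno \cite{IM} are for two independent variables. The Einstein--Weyl criterion of Ferapontov and Kruglikov \cite{FK} and Calderbank and Kruglikov \cite{CK} treats dispersionless pairs and requires a nondegenerate symbol, whereas the symbol of \eqref{e1} has rank two. Our proof borrows the idea of Zakharov and Schulman \cite{ZS} that a nonzero interaction of resonant waves obstructs integrability. We apply it to symbols of differential operators, which requires no expansion about a constant solution.

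Section~\ref{s2} describes the transformation and the link with the Ricci flow. In Section~\ref{s3} we state the main theorem and reduce it to a general criterion. The criterion is proved in Section~\ref{s4}, and the scope of the result is discussed in Section~\ref{s5}.

\section{Transformation} \label{s2}

All considerations are local and complex analytic. According to \cite{S}, the solutions of \eqref{e1} are given parametrically by $x = w(z,y,t)$, $u = -w_t$, where $w$ solves \eqref{e3} and $w_z \neq 0$. The parameter $z$ is a solution of \eqref{e2}, and for $s(z,y,t) = r(w,y,t)$ the system \eqref{e2} reads $s_t = s_y = 0$.

This does not remove all Lax pairs. Equation \eqref{e3} can be written as $(\log w_z)_t = w_y$, so it is the compatibility condition of
\begin{equation}
\psi_t = \lambda w \psi , \qquad \psi_y = \lambda (\log w_z) \psi \label{e4}
\end{equation}
with a parameter $\lambda \neq 0$. We therefore introduce a potential $a$ by
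\begin{equation}
a_t = w , \qquad a_y = \log w_z . \label{e5}
\end{equation}
The substitution $\psi = e^{\lambda a} s$ turns \eqref{e4} into $s_t = s_y = 0$ as well. The potential satisfies
\begin{equation}
a_y = \log a_{zt} , \label{e6}
\end{equation}
and conversely $w = a_t$ solves \eqref{e3} whenever $a$ solves \eqref{e6}. Thus all solutions of \eqref{e1} are obtained from those of \eqref{e6} by
\begin{equation}
x = a_t , \qquad u = - a_{tt} . \label{e7}
\end{equation}

The function $q = a_{zt}$ satisfies
\begin{equation}
q_y = (\log q)_{zt} . \label{e8}
\end{equation}
Every solution of \eqref{e8} arises in this way: solve $a_{zt} = q$ at one value of $y$ and integrate $a_y = \log q$. All these constructions apply equally to formal power series solutions.

Equation \eqref{e8} is the one tested in \cite{S}. We point out that it is the Ricci flow, with time $y$, of the metric
\begin{equation}
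2 q \, dz \, dt = 2 (dx + u \, dt) \, dt , \label{e9}
\end{equation}
whose Gaussian curvature is $-(\log q)_{zt}/q = u_{xx}$. Equation \eqref{e6} is the usual potential form of this flow. Bakas \cite{B} described \eqref{e8} as integrable on the basis of a zero-curvature representation in a Lie algebra of exponential growth. We return to this in Section~\ref{s5}.

\section{Lax representations} \label{s3}

Up to the names of the variables, each of \eqref{e1}, \eqref{e3}, \eqref{e6} and \eqref{e8} has the form
\begin{equation}
a_y = \Phi (z,t,y,a,a_z,a_t,a_{zz},a_{zt},a_{tt}) . \label{e10}
\end{equation}
Let $a_I = D^I a$ be the derivatives of $a$ with respect to $z$ and $t$, and put $\Phi_I = \partial \Phi / \partial a_I$, $\Phi_{IJ} = \partial^2 \Phi / \partial a_I \partial a_J$. The linearization operator of \eqref{e10} is $\ell = D_y - \sum \Phi_I D^I$.

A \emph{covering} \cite{KV} of \eqref{e10} is a system
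\begin{equation}
D_\nu v^\alpha = T^\alpha_\nu , \qquad \nu = z,t,y , \label{e11}
\end{equation}
for at most countably many unknowns $v^\alpha$, such that the total derivatives $D_z, D_t, D_y$ commute by virtue of \eqref{e10}. Each $T^\alpha_\nu$ is an analytic germ, at a fixed point, in finitely many of the independent coordinates $z,t,y,a_I,v^\beta$. Some restriction on the size of \eqref{e11} is needed if it is to say anything about integrability, since every equation is covered by its own linearization.

Let $K_0$ be the field of meromorphic germs in finitely many of these coordinates, $K$ its algebraic closure, and $\D = K[D_z,D_t,D_y]$ the ring of linear differential operators. For $f \in K$ put
\[
df = \sum \frac{\partial f}{\partial a_I} \, da_I + \sum \frac{\partial f}{\partial v^\alpha} \, dv^\alpha .
\]
The $K$-space $\widetilde\Omega$ with basis $da_I, dv^\alpha$ is a left $\D$-module, with $D_\nu \, df = d D_\nu f$. The $da_I$ span a submodule $\Omega \cong \D / \D \ell$, and we have an exact sequence
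\begin{equation}
0 \to \Omega \to \widetilde\Omega \to \mathcal{M} \to 0 . \label{e12}
\end{equation}
The quotient $\mathcal{M}$ represents the linearization of \eqref{e11} with respect to $v$ at fixed $a$. A finitely generated $\D$-module has \emph{dimension} $j$ if the $K$-dimension of the span of the derivatives of order at most $n$ of its generators grows like $n^j$. We call a module \emph{finite} if it is finite-dimensional over $K$.

\begin{definition} \label{d1}
A covering is a \emph{Lax representation} if $\mathcal{M}$ is finitely generated and has dimension at most one.
\end{definition}

For example, consider any compatible system
\begin{equation}
v_y = A , \qquad v_t = B \label{e13}
\end{equation}
for a vector $v$ with finitely many components, where $A$ and $B$ are analytic functions of $z,t,y$ and of finitely many $a_I$ and $D_z^i v$. The $v^\alpha$ are the components of the $D_z^i v$. A total derivative raises $i$ by a bounded amount, so \eqref{e13} is a Lax representation. The roles of $z,t,y$ in \eqref{e13} may be permuted.

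This includes pairs of matrix differential operators of any order, with or without a spectral parameter, and nonlinear dispersionless pairs. Pairs of vector fields containing $\partial_\lambda$ enter through the equivalent equations for their invariant hypersurfaces $\lambda = v$ \cite{CK}. The definition also admits Wahlquist--Estabrook pseudopotentials, and finite towers of all these systems, so the coefficients of a pair may contain nonlocal variables.

\begin{definition} \label{d2}
A covering is \emph{trivial} if there are operators $H^\alpha \in K_0[D_z,D_t]$ such that
\begin{equation}
\delta v^\alpha = H^\alpha (\delta a) \label{e14}
\end{equation}
satisfies the linearization of \eqref{e11} with respect to $a$ and $v$, identically by virtue of $\ell(\delta a) = 0$.
\end{definition}

Equivalently, $dv^\alpha \mapsto H^\alpha da$ defines a $\D$-linear projection $\widetilde\Omega \to \Omega$. Along any family $a(\varepsilon)$ of solutions, away from the poles of the coefficients, a trivial system is compatible with the additional equations $v^\alpha_\varepsilon = H^\alpha (a_\varepsilon)$. The system $s_t = s_y = 0$ is trivial, with $H = 0$.

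\begin{theorem} \label{t1}
Every Lax representation of \eqref{e6} is trivial. In particular, the transformation \eqref{e7} trivializes every Lax representation of \eqref{e1}, and the substitutions $w = a_t$ and $q = a_{zt}$ do the same for \eqref{e3} and \eqref{e8}.
\end{theorem}

The second assertion follows from the first. The substitutions of Section~\ref{s2} turn a covering of \eqref{e1}, \eqref{e3} or \eqref{e8} into a covering of \eqref{e6} with the same unknowns $v^\alpha$. They enlarge the field of coefficients and replace the total derivatives by invertible linear combinations of them. Neither operation changes the dimension of $\mathcal{M}$.

\begin{corollary}
Let $\Psi_y = A \Psi$, $\Psi_t = B \Psi$ be compatible by virtue of \eqref{e6}, where $A$ and $B$ are matrix differential operators in $D_z$ with coefficients analytic in $z,t,y$ and finitely many $a_I$. Then there is a matrix differential operator $G$, whose coefficients are linear differential expressions in $\delta a$, such that
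\begin{equation}
\delta A = G_y + [G,A] , \qquad \delta B = G_t + [G,B] \label{e15}
\end{equation}
for all solutions $\delta a$ of the linearized equation.
\end{corollary}

A true Lax pair behaves differently. For the KP equation or its potential form, $A = D_x^2 + U$. The first relation in \eqref{e15} would force the leading coefficient of $G$ to be annihilated by $D_x$. No nonzero linear differential expression in the variation has this property, so we would get $G = 0$ and $\delta U = 0$.

We derive Theorem~\ref{t1} from a criterion for the whole class \eqref{e10}. Assume that the quadratic form $g(k) = \sum_{|I|=2} \Phi_I k^I$ on covectors $k = (k_z,k_t)$ is nondegenerate. It defines a metric on the $(z,t)$-plane, whose curvature is computed with total derivatives. Factor $g = k_1 k_2$ over $K$, and use the linear forms $k_1,k_2$ as the components of a covector. The reflections of $g$ are
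\[
R_c (p_1,p_2) = (c p_2 , p_1 / c) , \qquad c \neq 0 .
\]
Let $W(\xi,\eta)$ be the homogeneous part of highest total degree of the polynomial $\sum \Phi_{IJ} \xi^I \eta^J$ in two covectors.

\begin{theorem} \label{t2}
Suppose that
\begin{itemize}
\item[\textup{(i)}] $g$ is nondegenerate and its curvature is not identically zero;
\item[\textup{(ii)}] for every covector $p \neq 0$ with components in any extension field, the Laurent polynomial $W(p + R_c p , \, p - R_c p)$ in $c$ is nonzero.
\end{itemize}
Then every Lax representation of \eqref{e10} is trivial, and the operators $H^\alpha$ are unique.
\end{theorem}

Let us check these conditions for $a_y = \Phi(a_{zt})$ with $\Phi'' \not\equiv 0$. The curvature is a nonzero multiple of $D_z D_t \log \Phi'$, which contains the term $(\Phi''/\Phi') a_{zztt}$. With $k_1 = \Phi' k_z$ and $k_2 = k_t$ we have $W = (\Phi''/\Phi'^2) \, \xi_1 \xi_2 \eta_1 \eta_2$, hence
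\begin{equation}
W(p + R_c p , \, p - R_c p) = - \frac{\Phi''}{\Phi'^2} \, \frac{(p_1^2 - c^2 p_2^2)^2}{c^2} . \label{e16}
\end{equation}
Both conditions hold, and the choice $\Phi = \log$ gives Theorem~\ref{t1}.

The criterion also explains the special position of \eqref{e1} among the three-dimensional extensions
\begin{equation}
u_{xt} = u u_{xx} + F(u_x) + u_y \label{e17}
\end{equation}
of Calogero's equations \cite{C}. Here $k_1 = k_x$, $k_2 = k_t - u k_x$, and the curvature is a nonzero multiple of $u_{xx}$. Moreover, $W = -\xi_1^2 - \eta_1^2 - F'' \xi_1 \eta_1$, so that
\[
W(p + R_c p , \, p - R_c p) = -(2 + F'') p_1^2 - (2 - F'') c^2 p_2^2 .
\]
Unless $F'' \equiv \pm 2$, all Lax representations of \eqref{e17} are therefore trivial without any transformation. This includes the Hunter--Saxton case $F = \frac12 u_x^2$. For \eqref{e1}, condition (ii) fails exactly when $p_2 = 0$, which is the characteristic equation of $r_t = u r_x$.

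\section{Symbol analysis} \label{s4}

The proof of Theorem~\ref{t2} has three steps. Condition (i) shows that products of eigenfunctions cannot give the general solution of the adjoint linearized equation. Condition (ii) then excludes even the families of solutions of that equation which depend on functions of one variable. Finally, the obstruction to splitting \eqref{e12} is such a family.

\subsection{Filtrations}

We use the standard theory of good filtrations \cite[Appendix~D]{HTT}. Tensor products are over $K$, and derivatives act on them by the Leibniz rule.

Let $X_1,X_2$ be the $K$-linear combinations of $D_z,D_t$ with symbols $k_1,k_2$. For positive integers $\mu_1,\mu_2$, give $X_1,X_2,D_y$ the weights $\mu_1,\mu_2,\mu_1+\mu_2$. The commutators of these three operators are combinations of $X_1$ and $X_2$, so $\gr \D = K[k_1,k_2,k_3]$. Denote the weighted principal symbol of $P$ by $\sigma_P$. For all such weights the operator
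\begin{equation}
L = -\ell^* = D_y + \sum (-D)^I \circ \Phi_I \label{e18}
\end{equation}
has the symbol
\[
h(k) = k_3 + k_1 k_2 .
\]
Put $\Lambda = \D / \D L$. Both $\Lambda$ and $\Omega$ are free of rank one over the domain $K[D_z,D_t]$, so all their nonzero submodules have dimension two.

The characteristic variety $\Ch M \subset K^3$ of a finitely generated module $M$ is the support of its graded module for a good filtration. It depends on the ratio $\mu_1/\mu_2$ but not on the good filtration. It has the same dimension as $M$, and it contains the characteristic varieties of all submodules and quotients of $M$.

Call a module of dimension one \emph{critical} if all its proper quotients are finite. Every module $M$ of dimension one has a critical quotient: since $\D$ is Noetherian, there is a submodule $M'$ maximal among those for which $M/M'$ is not finite. The coefficient of the linear term of the Hilbert polynomial is a nonnegative integer, and it is smaller for $M'$ than for $M$. By induction, $M$ has a finite chain of submodules whose factors are critical or finite.

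The next lemma isolates one component of $\Ch M$. The construction is the one used in algebraic microlocalization \cite{AVV}.

\begin{lemma} \label{l1}
Let $M$ be critical, and let $\Gamma$ be an irreducible component of $\Ch M$, with ideal $\mathfrak{p}$. Then $M$ has an exhaustive separated $\mathbb{Z}$-filtration, compatible with that of $\D$, such that a power of $\mathfrak{p}$ annihilates $\gr M$ and every polynomial outside $\mathfrak{p}$ acts injectively on $\gr M$.
\end{lemma}

\begin{proof}
Let $\deg_0$ and $\gr_0$ refer to a good filtration. Choose $S \in \D$ of weight $l > 0$ whose symbol vanishes on all components of $\Ch M$ except $\Gamma$, and not on $\Gamma$. The only associated prime of $(\gr_0 M)[\sigma_S^{-1}]$ is $\mathfrak{p}$. Hence this module and its submodules have the two required properties.

For $m \in M$ the sequence $d_n = \deg_0 (S^n m) - n l$ is nonincreasing. Let $\deg m \in \mathbb{Z} \cup \{-\infty\}$ be its limit. Suppose that $\deg m \le i$, so that $d_n \le i$ for $n \ge n_0$, and let $P$ have weight $b$. In the identity
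\[
S^n P m = P S^n m + \sum_{j=1}^n \binom{n}{j} (\ad_S^j P) S^{n-j} m ,
\]
the $j$th term of the sum has $\deg_0$ at most $b + n l + d_{n-j} - j$. For large $n$ this is less than $b + n l + i$. Indeed, either $n - j \ge n_0$, or else $d_{n-j} - j < d_0 - n + n_0$.

It follows that $\deg (Pm) \le b + i$, so $\deg$ defines a compatible filtration. Send $m$ to $\sigma_S^{-n}$ times the class of $S^n m$ in degree $i + nl$ of $\gr_0 M$, for large $n$. The result is zero exactly when $\deg m < i$, and by the same estimate this map commutes with symbols. Thus $\gr M$ embeds in $(\gr_0 M)[\sigma_S^{-1}]$.

The elements of degree $-\infty$ form a submodule $M_\infty$. Since $\sigma_S$ is not nilpotent on $\gr_0 M$, some $m$ has finite degree. The elements $S^n m$ have distinct finite degrees, so $M / M_\infty$ is not finite. As $M$ is critical, $M_\infty = 0$.
\end{proof}

For this filtration, the submodules
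\begin{equation}
Z_i = \{ \zeta \in \gr M : \mathfrak{p}^i \zeta = 0 \} \label{e19}
\end{equation}
form a finite chain from $0$ to $\gr M$, and the factors $Z_i / Z_{i-1}$ are torsion-free over the coordinate ring $K[\Gamma]$.

Let $N$ be another module with an exhaustive separated filtration, such that $\gr N$ has a chain of this kind for an irreducible variety $\Gamma'$. The product filtration on $M \otimes N$ is separated and $\gr (M \otimes N) = \gr M \otimes \gr N$, as one sees by choosing adapted bases in finite-dimensional subspaces. An operator $P$ acts on this graded module as $\sigma_P(p + p')$, where $p$ and $p'$ are the symbol variables of the two factors. Since $K$ is algebraically closed, $K[\Gamma] \otimes K[\Gamma']$ is a domain, and a tensor product of torsion-free modules is torsion-free over it. We obtain the following property.
\begin{itemize}
\item[$(*)$] A polynomial in $p,p'$ which does not vanish identically on $\Gamma \times \Gamma'$ acts injectively on $(\gr M / Z_i) \otimes \gr N$ for every $i \ge 0$.
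\end{itemize}
We write $[m]$ for the leading term of a nonzero element $m$.

\subsection{Curvature}

\begin{lemma} \label{l2}
Assume \textup{(i)}. If $M$ and $N$ are finitely generated modules of dimension at most one, then no nonzero submodule of $\Lambda$ embeds in $M \otimes N$.
\end{lemma}

\begin{proof}
Suppose the contrary. Chains in $M$ and $N$ with critical or finite factors give a chain in $M \otimes N$. The first nonzero intersection of the embedded submodule with this chain embeds in the tensor product of two factors. Neither factor is finite, because that tensor product would have dimension at most one. So we may assume that $M$ and $N$ are critical.

Let $\phi \neq 0$ belong to the embedded submodule. For any weights, $\Ch (\D \phi) \subset \{ h = 0 \}$, so $\phi$ is annihilated by an operator whose symbol is a power of $h$. Take any components $\Gamma \subset \Ch M$ and $\Gamma' \subset \Ch N$, with the filtrations of Lemma~\ref{l1}. A power of $h(p + p')$ annihilates $[\phi]$, so $h(p + p')$ vanishes on $\Gamma \times \Gamma'$ by $(*)$. Both curves contain the origin. Therefore, for all weights,
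\begin{equation}
h(p) = h(p') = 0 , \qquad p_1 p_2' + p_2 p_1' = 0 \label{e20}
\end{equation}
whenever $p \in \Ch M$ and $p' \in \Ch N$.

We claim that, for some weights, some component is not a coordinate axis. Otherwise \eqref{e20} shows that, for each choice of weights, the characteristic variety of $V = M \oplus N$ is either the $k_1$-axis or the $k_2$-axis. Let $e_i$ be the rank of $V$ over $K[X_i]$. It is finite because $V$ has dimension one. It is positive, for otherwise $X_i$ would act locally finitely on $M$, on $N$ and hence on $M \otimes N$, whereas the elements $X_i^n \phi$ are linearly independent.

Suppose that $\Ch V$ is the $k_1$-axis. A good filtration $V_n$ is then good over $K[X_1]$ as well, so $\dim_K V_n = e_1 n / \mu_1 + O(1)$. A free $K[X_2]$-submodule of rank $e_2$ gives $\dim_K V_n \ge e_2 n / \mu_2 - O(1)$. Hence $\mu_1 / \mu_2 \le e_1 / e_2$. Moreover, each of finitely many generators of $V$ is annihilated by operators whose symbols are powers of $k_2$ and of $k_3$. These operators keep their symbols when $\mu_1 / \mu_2$ is changed slightly, so $\Ch V$ remains the $k_1$-axis. The inequality is therefore strict: $\mu_1 / \mu_2 < e_1 / e_2$. In the same way, $\mu_1 / \mu_2 > e_1 / e_2$ if $\Ch V$ is the $k_2$-axis. The weights $\mu_i = e_i$ satisfy neither inequality, which proves the claim.

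Fix weights for which a component $\Gamma$, say of $\Ch M$, is not an axis. Being weighted homogeneous, it has the form
\[
\Gamma = \{ ( \gamma_1 \tau^{\mu_1} , \gamma_2 \tau^{\mu_2} , -\gamma_1 \gamma_2 \tau^{\mu_1 + \mu_2} ) : \tau \in K \} , \qquad \gamma_1 \gamma_2 \neq 0 .
\]
A component $\Gamma'$ of $\Ch N$ has the same form with $(\gamma_1',\gamma_2') \neq 0$. By \eqref{e20},
\[
\gamma_1 \gamma_2' \, \tau^{\mu_1} \tau'^{\mu_2} + \gamma_2 \gamma_1' \, \tau^{\mu_2} \tau'^{\mu_1} = 0
\]
for all $\tau,\tau'$. This forces $\mu_1 = \mu_2$ and $\gamma_1' \gamma_2' \neq 0$. We may take $\mu_1 = \mu_2 = 1$ and write
\[
\Gamma = \{ (\tau \theta , -\tau^2) \} , \qquad \Gamma' = \{ (\tau \theta' , -\tau^2) \} .
\]
By \eqref{e20}, the covectors $\theta$ and $\theta'$ are orthonormal with respect to $g$.

We now use Gabber's theorem \cite{G}: for a finitely generated module over a filtered $\mathbb{Q}$-algebra with commutative Noetherian graded ring, the radical of the annihilator of the graded module of a good filtration is closed under the Poisson bracket. The same then holds for the ideal of each component of the characteristic variety, as is seen after multiplication by a polynomial that vanishes on the other components only. Since $D_y$ has weight two, it does not contribute to the bracket, and
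\[
\{ f_1 , f_2 \} = \sum_{\nu = z,t} \left( \frac{\partial f_1}{\partial k_\nu} D_\nu f_2 - \frac{\partial f_2}{\partial k_\nu} D_\nu f_1 \right) ,
\]
where $D_\nu$ acts on the coefficients. Let $\theta = \alpha \, dz + \beta \, dt$. Interchanging $z$ and $t$ if necessary, assume $\alpha \neq 0$. The polynomials $\beta k_z - \alpha k_t$ and $k_z^2 + \alpha^2 k_3$ vanish on $\Gamma$. At the point $(k_z,k_t,k_3) = (\alpha,\beta,-1)$ of $\Gamma$ their bracket equals
\[
2 \alpha^2 ( D_t \alpha - D_z \beta ) .
\]
Hence $\theta$ is closed, and so is $\theta'$. A metric with a closed orthonormal coframe has zero curvature, contrary to (i).
\end{proof}

\subsection{Resonance}

\begin{lemma} \label{l3}
Assume \textup{(i)} and \textup{(ii)}, and let the covering be a Lax representation. Then $\Lambda$ has no quotient of dimension one.
\end{lemma}

\begin{proof}
Otherwise $\Lambda$ has a critical quotient $Q = \D \rho = \D / \mathcal{I}$, where $\mathcal{I} \supsetneq \D L$. We vary the coefficients of the equations satisfied by $\rho$. For $P = \sum f_{ijn} D_z^i D_t^j D_y^n$ put
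\[
\kappa(P) = \sum df_{ijn} \otimes D_z^i D_t^j D_y^n \rho \in \widetilde\Omega \otimes Q .
\]
Then $\kappa(D_\nu P) = D_\nu \kappa(P)$ and $\kappa(fP) = f \kappa(P) + df \otimes P \rho$, so $\kappa$ is $\D$-linear on $\mathcal{I}$. By \eqref{e18},
\begin{equation}
\kappa(L) = \sum (-D)^I ( \Phi_{IJ} \, da_J \otimes \rho ) \in \Omega \otimes Q . \label{e21}
\end{equation}
Hence $\kappa$ induces a homomorphism $\mathcal{I} / \D L \to \mathcal{M} \otimes Q$. By Lemma~\ref{l2} it is not injective. Thus $\kappa(P) \in \Omega \otimes Q$ for some $P \in \mathcal{I} \setminus \D L$. Reducing modulo $\D L$, we may take $P$ to be a nonzero element of $K[D_z,D_t]$. The Noetherian domain $\D$ satisfies the Ore condition, so $P_1 P = P_2 L$ with nonzero $P_1,P_2$. Therefore
\begin{equation}
P_1 \kappa(P) = P_2 \kappa(L) \quad \text{in } \Omega \otimes Q . \label{e22}
\end{equation}

Take $\mu_1 = \mu_2 = 1$. Filter $Q$ as in Lemma~\ref{l1}, using a component $\Gamma \subset \Ch Q \subset \{ h = 0 \}$, and call its symbol variable $p$. Filter $\Omega$ by the order of the derivatives of $da$. Then $\gr \Omega = K[k_1,k_2]$ is the coordinate ring of the surface $\Sigma = \{ k_3 = k_1 k_2 \}$.

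The closure of $\Sigma + \Gamma$ is irreducible and contains $\Sigma$. It differs from $\Sigma$, because no nonzero translation preserves $\Sigma$, so it is all of $K^3$. By $(*)$, the symbol of every nonzero operator acts injectively on $\gr \Omega \otimes \gr Q$.

The polynomial $W(-k-p,k)$, which involves only the first two components of $k$ and $p$, does not vanish identically on $\Sigma \times \Gamma$, by (ii). Hence \eqref{e21} gives $[\kappa(L)] = W(-k-p,k) (1 \otimes [\rho])$. Take leading terms in \eqref{e22}, multiply by $h(k+p)$, use $\sigma_{P_1} \sigma_P = \sigma_{P_2} h$, and cancel $\sigma_{P_1}(k+p)$. The result is
\begin{equation}
h(k+p) \, [\kappa(P)] = \sigma_P(k+p) \, W(-k-p,k) \, (1 \otimes [\rho]) . \label{e23}
\end{equation}

Let $i$ be the least index with $[\rho] \in Z_i$ in the chain \eqref{e19} of $\gr Q$. By $(*)$ and \eqref{e23}, $[\kappa(P)]$ lies in $\gr \Omega \otimes Z_i$. Since $Z_i / Z_{i-1}$ is torsion-free, there is a $K[\Gamma]$-linear map from it to the function field $K(\Gamma)$ which sends $[\rho]$ to $1$. Apply this map to \eqref{e23}. As $k_3 = k_1 k_2$ and $p_3 = -p_1 p_2$, we find that
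\begin{equation}
h(k+p) = 2 k_1 k_2 + p_2 k_1 + p_1 k_2 \label{e24}
\end{equation}
divides $\sigma_P(k+p) W(-k-p,k)$ in $K(\Gamma)[k_1,k_2]$. Here $p = (p_1,p_2)$ is now a nonzero covector over $K(\Gamma)$.

Substitute $k = \frac12 (R_c p - p)$, with $c$ an indeterminate. The polynomial \eqref{e24} vanishes, because
\[
2 k_1 k_2 = - \frac{(c p_2 - p_1)^2}{2c} = - ( p_2 k_1 + p_1 k_2 ) .
\]
On the other hand,
\[
k + p = \tfrac12 (p + R_c p) = \tfrac12 (p_2 + p_1 / c) \, (c,1) ,
\]
so the nonzero homogeneous polynomial $\sigma_P$ does not vanish at $k+p$. Also, $W(-k-p,k)$ is a nonzero constant multiple of $W(p + R_c p , \, p - R_c p)$, which is nonzero by (ii). This contradicts the divisibility.
\end{proof}

\subsection{Splitting}

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $\gr \D$ is a polynomial ring in three variables, every finitely generated left or right module $M$ satisfies \cite[Appendix~D]{HTT}
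\begin{equation}
\begin{gathered}
\Ext^j (M,\D) = 0 \quad \text{for } j < 3 - \dim M , \\
\dim \Ext^j (M,\D) \le 3 - j \quad \text{for } 0 \le j \le 3 .
\end{gathered} \label{e25}
\end{equation}
Thus $\Hom(\mathcal{M},\D) = \Ext^1(\mathcal{M},\D) = 0$, and the right module $E = \Ext^2(\mathcal{M},\D)$ has dimension at most one.

The module $E$ has no nonzero finite submodule. Indeed, dualizing a resolution of $\mathcal{M}$ by finitely generated free modules $F_j$ gives an exact sequence
\[
0 \to F_0^* \to F_1^* \to F_2^* \to C \to 0
\]
with $E \subset C$. For a finite right module $Y$, \eqref{e25} gives $\Ext^j(Y,\D) = 0$ for $j \le 2$. The long exact sequences then give $\Hom(Y,C) = 0$.

Now apply $\Hom(\mathcal{M},\cdot)$ to $0 \to \D \to \D \to \Omega \to 0$, where the first map is right multiplication by $\ell$. We get
\[
\Ext^1 (\mathcal{M},\Omega) \cong \{ \rho \in E : \rho \ell = 0 \} .
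\]
Regard $E$ as a left module by means of the formal adjoint. The condition $\rho \ell = 0$ becomes $L \rho = 0$. A nonzero solution $\rho$ would generate a quotient of $\Lambda$ of dimension exactly one, contrary to Lemma~\ref{l3}. Hence $\Ext^1(\mathcal{M},\Omega) = 0$, and \eqref{e12} splits.

The projection $\widetilde\Omega \to \Omega$ sends $dv^\alpha$ to $H^\alpha da$ with $H^\alpha \in K[D_z,D_t]$. Two projections differ by a homomorphism $\mathcal{M} \to \Omega$, which is zero because the nonzero submodules of $\Omega$ have dimension two. So the $H^\alpha$ are unique. The automorphisms of $K$ over $K_0$ commute with the total derivatives and preserve the equations for the $H^\alpha$. By uniqueness they fix the $H^\alpha$, whose coefficients therefore lie in $K_0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Work at a point where $\Psi$ and all its derivatives vanish, and write \eqref{e14} as $\delta \Psi = H[\Psi](\delta a)$. Two copies of the linear system, with unknowns $\Psi_1$ and $\Psi_2$, again form a Lax representation. It is trivialized by applying $H$ to $\Psi_1$ and $\Psi_2$, and also by applying $H$ to $\Psi_1 + \Psi_2$ and $\Psi_2$. Uniqueness gives $H[\Psi_1 + \Psi_2] = H[\Psi_1] + H[\Psi_2]$. An additive meromorphic function is linear, so $\delta \Psi = G \Psi$ with $G$ as stated. Substituting this into the linearized pair gives \eqref{e15}.
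\end{proof}

\section{Conclusion} \label{s5}

The 3D generalized Hunter--Saxton equation is not Lax integrable: the single transformation \eqref{e7} trivializes all its Lax representations, whatever their order, size and dependence on parameters. This proves, in the Lax sense, the non-integrability suggested in \cite{S}. The same conclusion holds for the two-dimensional Ricci flow and, by \eqref{e16}, for the potential form of every nonlinear diffusion equation $q_y = (\Phi(q))_{zt}$. Since we work over $\mathbb{C}$, the operator $\partial_z \partial_t$ can be replaced by the Laplacian.

The result is local and analytic, and the triviality it asserts is the infinitesimal one of Definition~\ref{d2}. Auxiliary problems outside Definition~\ref{d1}, such as those with shift operators, are not covered. In particular, Theorem~\ref{t1} does not contradict the formal zero-curvature representation of the Ricci flow in \cite{B}. It shows that any realization of that representation by matrix differential operators in $y$ becomes trivial once the potential $a$ is introduced.

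\end{document}
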